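\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
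\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rank}{rank}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Positivity, flips, and multigraded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On projective space, every coherent sheaf has a twist that comes from a module with a linear free resolution, and a theorem of Eisenbud and Goto uses cohomology to say which twists do. We determine the Cox rings to which this picture extends. Let $X$ be a simplicial projective toric variety, or any Mori dream space. We prove that one finite set of degrees suffices, up to translation, to resolve a module representing each coherent sheaf if and only if $X$ has no flips. When there are no flips, we build the module from Zariski decompositions and prove an Eisenbud--Goto theorem for it, with Betti numbers in an explicit zonotope. When there is a flip, the statement already fails for sheaves supported at a point, so no vanishing of sheaf cohomology can restore it. We also show that modules without irrelevant torsion suffice exactly when every effective class is nef.
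\end{abstract}

\maketitle

\section{Introduction}

This paper is about the passage from positivity of a sheaf to vanishing of Betti numbers when the polynomial ring is graded by a class group. Let $X$ be a projective toric variety or, more generally, a Mori dream space, and let $S$ be the polynomial ring on the generators of its Cox ring. We address two questions.

\begin{question}\label{q:1}
Is there a finite set of degrees, depending only on $X$, such that every coherent sheaf has a twist that comes from an $S$-module with all of its Betti numbers in those degrees?
\end{question}

\begin{question}\label{q:2}
When such a set exists, how does one build the module, and which cohomology groups decide whether a given twist is positive enough?
\end{question}

For $\PP^n$, both are settled by Mumford \cite{Mum} and Eisenbud--Goto \cite{EG}: a sheaf $\F$ is $0$-regular exactly when $\bigoplus_{a\ge 0}H^0(\F(a))$ has a linear resolution generated in degree $0$. There are extensions to two other families. For weighted projective space, Brown and Erman, following Benson \cite{Ben} and Symonds \cite{Sym}, introduce Koszul regularity. They show that the $i$th syzygies of a high truncation, twisted back to degree $0$, lie in degrees below the sum of the $i+1$ largest weights \cite[Corollary 1.8]{BE}. For products of projective spaces, high truncations have linear resolutions \cite{EES}, and Bruce, Cranton Heller, and Sayrafi \cite{BCHS} use truncations to characterize the multigraded regularity of Maclagan--Smith \cite{MS}. Brown and Erman ask whether their theory has a multigraded analogue. As a first step they confine Betti numbers to a polyhedron, under hypotheses on local cohomology at the components of the irrelevant ideal \cite[Theorem 4.3]{BE}.

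On other toric varieties, much more is known about complexes than about modules. The resolution of the diagonal of Hanlon, Hicks, and Lazarev \cite{HHL} (see also \cite{And,BE2,FH}) resolves every sufficiently positive twist of a sheaf by line bundles from a fixed finite list; see \cite{FS} and \cite[\S7]{BBB} for refinements. These resolutions are virtual in the sense of \cite{BES}: as complexes of $S$-modules, they may have homology on the irrelevant locus. Cranton Heller \cite{CH} proved that there is no such homology for nef line bundles. She also found an example where it persists for all multiples of a twist.

We show that the answer to Question~\ref{q:1} depends on the birational geometry of $X$.

\begin{notation}\label{not}
Let $X$ be a Mori dream space with class group $A$ of rank $r$; see \S\ref{sec:mds} for conventions. Let $x_0,\dots,x_n$ be prime generators of its Cox ring, of degrees $d_0,\dots,d_n$. Set
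\[
S=k[x_0,\dots,x_n],\qquad w=d_0+\dots+d_n,\qquad m=n+1-r,
\]
and let $B\subseteq S$ be the irrelevant ideal. If $X$ is toric, then $S$ is the Cox ring, $w=-K_X$, and $m=\dim X$. We write $\Nef\subseteq\Mov\subseteq\Eff$ for the nef, movable, and effective cones in $A_\R$, and we say that $X$ has \defi{no flips} if $\Nef=\Mov$. A \defi{Betti degree} of a graded $S$-module $M$ is an $a\in A$ such that $\beta_{i,a}(M)=\dim\Tor_i^S(M,k)_a$ is nonzero for some $i$.
\end{notation}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a Mori dream space. Consider the statement:
\begin{quote}
There is a finite set $W\subseteq A$ such that every coherent sheaf on $X$ is represented by a finitely generated, graded $S$-module $M$ whose Betti degrees lie in a translate of $W$.
\end{quote}
\begin{enumerate}
\item[(a)] The statement holds if and only if $X$ has no flips.
\item[(b)] It holds with the extra requirement $H^0_B(M)=0$ if and only if $\Nef=\Eff$.
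\end{enumerate}
\end{thm}

Part (a) gives a positive answer for all toric surfaces, all del Pezzo surfaces, and all other Mori dream surfaces. It gives a negative answer for a smooth toric threefold of Picard rank two (Example~\ref{ex:flop}). The sheaves that cause the failure are supported at one point, so none of their twists has higher cohomology. In the presence of a flip, therefore, no vanishing condition on sheaf cohomology can confine Betti numbers to a fixed finite set, however the module is chosen.

Part (b) accounts for the two families treated in earlier work. The usual truncations of a saturated module are submodules, so they have no $B$-torsion. Weighted projective spaces satisfy $\Nef=\Eff$, and the only smooth projective toric varieties that do are products of projective spaces \cite{FSa}. Everywhere else, a truncation with bounded Betti degrees must be allowed to acquire torsion.

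To answer Question~\ref{q:2}, we first describe the set of degrees and the truncation.

\begin{defn}\label{def:theta}
For $i\ge0$, let $\Theta_i$ be the set of $\theta\in A$ whose image in $A_\R$ can be written as
\[
\sum_{j\in I}t_jd_j,\qquad\text{where } 0<t_j<1 \text{ and } \#I-\rank\{d_j: j\in I\}\le i.
\]
We allow $I=\varnothing$. Put $\Theta=\Theta_m$. A minimal free resolution is \defi{Koszul linear} if its $i$th term is generated in degrees belonging to $\Theta_i$, for every $i$.
\end{defn}

Thus $\Theta$ consists of the classes in a half-open zonotope. For toric $X$, the bundles $\cO(-\theta)$ with $\theta\in\Theta$ form the Bondal--Thomsen collection used in \cite{HHL}. On $\PP^n$ we have $\Theta_i=\{0,\dots,i\}$ for $i\le n$, and on a weighted projective space we recover the degrees in \cite{BE} (Example~\ref{ex:weighted}).

\begin{defn}\label{def:trunc}
For a class $a\in A$ in the effective cone, let
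\[
N_j(a)=\min\Big\{p_j : p\in\R^{n+1}_{\ge0},\ \sum_i p_id_i=a \text{ in } A_\R\Big\},\qquad \nu_j(a)=\lceil N_j(a)\rceil,
\]
and set $\rho(a)=a-\sum_j\nu_j(a)d_j$. If $X$ has no flips, the \defi{truncation} of a sheaf $\F$ is
\[
\tau\F=\bigoplus_{a\in A\cap\Eff}H^0\big(X,\F(\rho(a))\big).
\]
The summand indexed by $a$ has degree $a$, and $x_j$ acts on it through the monomial with exponent vector $\nu(a)+e_j-\nu(a+d_j)$.
\end{defn}

The numbers $N_j(a)$ are the coefficients of the negative part of the Zariski decomposition of $a$. If $\Nef=\Eff$, they vanish, and $\tau\F$ is the usual truncation. In general we have the following form of the Eisenbud--Goto theorem.

\begin{thm}\label{thm:EG}
Suppose $X$ has no flips. For a nonzero coherent sheaf $\F$, the following are equivalent:
\begin{enumerate}
\item $H^q(X,\F(\rho(\theta)))=0$ for all $q>0$ and all $\theta\in\Theta$.
\item $H^q(X,\F(\rho(a)))=0$ for all $q>0$ and all $a\in A\cap\Eff$.
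\item Every Betti degree of $\tau\F$ lies in $\Theta$.
\end{enumerate}
When they hold, $\tau\F$ has projective dimension at most $m$. Moreover, for every homomorphism $\omega\colon A\to\Z$ with all $\omega(d_j)>0$, we have
\begin{equation}\label{eq:rows}
\max_{\beta_{i,\theta}(\tau\F)\ne0}\big(\omega(\theta)-i\big)\;=\;\max_{\theta\in\Theta,\ H^q(\F(\theta-w))\neq0}\big(\omega(\theta)+q-m\big).
\end{equation}
\end{thm}

Formula \eqref{eq:rows} computes the last row of the Betti table from the cohomology of finitely many twists. On $\PP^n$, its left side is at most $0$ when the resolution is linear, and its right side is at most $0$ when $H^q(\F(-q))=0$ for $q>0$. So Theorem~\ref{thm:EG} contains the classical statement. On a product of projective spaces it gives a criterion for linear truncations, as in \cite{BCHS}. Theorem~\ref{thm:technical} below extends it to every $X$, for sheaves satisfying a transversality condition that holds for all vector bundles on toric varieties.

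In Definition~\ref{def:kreg} we give a multigraded version of Koszul regularity. It asks for the vanishing of finitely many higher cohomology groups, so every sufficiently positive twist of a sheaf satisfies it. It yields analogues of \cite[Corollaries 1.7 and 1.8]{BE}.

\begin{cor}\label{cor:linear}
Suppose $X$ has no flips. If $\F$ is Koszul regular, then $\tau\F$ has a Koszul linear resolution. In particular, $\tau(\F(d))$ has such a resolution for every coherent sheaf $\F$ and all sufficiently positive $d$.
\end{cor}

\begin{cor}\label{cor:equations}
Let $X$ be any Mori dream space and $\mathcal I\subseteq\cO_X$ an ideal sheaf. If $\mathcal I(d)$ is Koszul regular, then $\mathcal I$ is generated by forms with degrees in $d+\Theta_0$.
\end{cor}

\begin{example}\label{ex:hirz}
Let $X$ be the Hirzebruch surface with $d_0=d_2=(1,0)$, $d_1=(-3,1)$, and $d_3=(0,1)$, as in \cite[Example 4.5]{BE}. Then
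\[
\Theta_0=\{(0,0),(-2,1),(-1,1)\},\quad \Theta_1=\Theta_0\cup\{(1,0),(0,1)\},\quad \Theta_2=\Theta_1\cup\{(1,1)\}.
\]
Let $\F$ be the structure sheaf of the negative curve $V(x_1)$. The obvious module $S/(x_1)$ has the Betti degree $(-3,1)\notin\Theta$. Here $\nu_1(a)=\max\{0,\lceil -a_1/3\rceil\}$, the other $\nu_j$ vanish, and $\rho(a)$ is nef. It follows that $S=\tau\cO\to\tau\F$ is onto, with kernel spanned by the monomials of each degree $a$ that are divisible by $x_1^{\nu_1(a)+1}$. Hence $\tau\F=S/x_1(x_0,x_2)^3$. This module has $B$-torsion, and its resolution
\[
S\longleftarrow S(0,-1)^4\longleftarrow S(-1,-1)^3\longleftarrow 0
\]
is Koszul linear.
\end{example}

The positive results rest on two known constructions: the cellular complex of \cite{HHL} and the ceiling ideals of Cranton Heller \cite{CH}, who also proposed a truncation of modules based on them. The additional observation is that, without flips, these ideals are invertible along $X$. The cellular complex then stays exact after tensoring with any sheaf. The negative results have a separate proof, which compares local cohomology on the two sides of a wall of the nef cone.

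Some questions remain. When $X$ has flips, we do not characterize the individual sheaves that admit a module with Betti degrees in a translate of $\Theta$. When $X$ is not toric, $m$ exceeds $\dim X$, and a set much smaller than $\Theta$ may suffice.

\section{Background}

\subsection{Mori dream spaces}\label{sec:mds}

We work over an algebraically closed field $k$. When $X$ is not toric, we assume $k$ has characteristic $0$, in order to quote \cite{ADHL,HK}. A \defi{Mori dream space} is a normal, $\Q$-factorial, projective variety $X$ whose class group $A$ and Cox ring $R$ are finitely generated. We fix homogeneous generators $x_0,\dots,x_n$ of $R$ whose zero divisors $D_0,\dots,D_n$ are distinct and prime. Let $B\subseteq S$ be the ideal generated by the monomials of ample degree, and let $\hX=\Spec R\setminus V(B)\subseteq\bA^{n+1}$. We use the following facts; see \cite[Propositions 1.11 and 2.9]{HK} and \cite[\S1.5, \S1.6, \S3.3]{ADHL}.

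\begin{enumerate}
\item The degree map $\deg\colon\Z^{n+1}\to A$ is onto, and
\[
\Eff=\cone(d_0,\dots,d_n),\qquad \Mov=\bigcap_j\cone(d_i: i\ne j).
\]
\item The cone $\Nef$ is rational polyhedral of dimension $r$, and nef classes are semiample. The cone $\Mov$ is the union of the nef cones of the small $\Q$-factorial modifications of $X$. This explains the term ``no flips''; flops count as flips.
\item $X$ is the geometric quotient of $\hX$ by the diagonalizable group with character group $A$, and $x_j$ vanishes exactly over $D_j$. If $g\in R$ has ample degree, the locus $g\neq0$ in $X$ is $\Spec R[g^{-1}]_0$.
\end{enumerate}
The grading of $S$ is positive, since an ample curve class is positive on each $d_j$. Because $R$ is spanned by monomials, we have:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{If $z\in X$ lies outside the stable base locus of a rational class $a$, then $a=\sum p_jd_j$ in $A_\R$ for some $p\ge0$ with $p_j=0$ whenever $z\in D_j$.}
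\end{equation}
Applying this to ample classes shows that, for each $z\in X$, the $d_j$ with $z\notin D_j$ span $A_\R$.

As in \cite{BE}, we work on the quotient stack. A \defi{coherent sheaf on $X$} means an equivariant coherent sheaf on $\hX$, and $H^q(X,\F)$ is the degree $0$ part of $H^q(\hX,\F)$. For smooth $X$ these are the usual notions. Every $\cO(a)$ is a line bundle, and we put $\Gamma_*\F=\bigoplus_{a\in A}H^0(X,\F(a))$. A graded $S$-module \defi{represents} $\F$ if its restriction to $\bA^{n+1}\setminus V(B)$ is $\F$, extended by zero from $\hX$.

A property holds for \defi{sufficiently positive} $d\in A$ if it holds for all $d$ in some translate of $\Nef$. Every coherent sheaf satisfies $H^{>0}(X,\F(d))=0$ for sufficiently positive $d$. Indeed, each nef class is the sum of a nef Cartier class and a member of a fixed finite set, so this is Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} on the underlying variety. Note also that a graded module vanishing in all sufficiently positive degrees is $B$-torsion.

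\subsection{Ceiling ideals}

For $a\in A_\Q$, let $\Delta_a=\{p\in\R^{n+1}_{\ge0}:\sum p_jd_j=a\}$, a rational polytope. For $a\in A$, following \cite{CH}, we set
\[
I_a=\big(x^{\lceil p\rceil}: p\in\Delta_a\big)\subseteq S.
\]
We have $x_jI_a\subseteq I_{a+d_j}$, and $I_a=0$ when $a\notin\Eff$. Define the \defi{flipping locus} of $X$ to be the union of the stable base loci of the movable rational classes. It is empty exactly when $X$ has no flips.

\begin{lemma}\label{lem:invertible}
Let $\hat z\in\hX$ lie over $z\in X$, and let $a\in A\cap\Eff$.
\begin{enumerate}
\item[(a)] If $a$ is nef, then $I_a$ is the unit ideal at $\hat z\in\bA^{n+1}$.
\item[(b)] If $z$ is not in the flipping locus, then $I_a$ is generated by $x^{\nu(a)}$ at $\hat z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:star}. For (b), let $N=N(a)\in\Q^{n+1}$ and $a'=a-\sum N_jd_j$. Then $\Delta_a=N+\Delta_{a'}$, so each coordinate vanishes somewhere on $\Delta_{a'}$. This says that $a'$ is movable. By \eqref{eq:star}, some $p\in\Delta_{a'}$ has $p_j=0$ whenever $x_j(\hat z)=0$. At $\hat z$, the element $x^{\lceil N+p\rceil}$ of $I_a$ is a unit multiple of $x^{\nu(a)}$. Finally, $x^{\nu(a)}$ divides every generator of $I_a$.
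\end{proof}

Let $\cP_a$ be the sheaf associated to $(I_a\otimes_SR)(a)$. For any $X$ and $\F$, we define
\[
\tau\F=\bigoplus_{a\in A}H^0(X,\F\otimes\cP_a),
\]
with $x_j$ acting through $x_j\colon I_a\to I_{a+d_j}$. If $X$ has no flips, Lemma~\ref{lem:invertible}(b) identifies $\cP_a$ with $\cO(\rho(a))$ for $a\in\Eff$, and we recover Definition~\ref{def:trunc}. For any $X$, Lemma~\ref{lem:invertible}(a) shows that the natural map $\tau\F\to\Gamma_*\F$ is bijective in nef degrees. Its kernel and cokernel are thus $B$-torsion, so $\tau\F$ represents $\F$.

\begin{defn}
A sheaf $\F$, represented by $M$, is \defi{transverse} if $\Tor^S_i(M,I_a)$ is $B$-torsion for all $i>0$ and all $a\in A$.
\end{defn}

By Lemma~\ref{lem:invertible}(b), every sheaf is transverse if $X$ has no flips. In general, a sheaf is transverse if its support misses the flipping locus. When $X$ is toric, it is enough that the sheaf be locally free at the points of the flipping locus.

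\subsection{The cellular complex and its dual}\label{sec:cells}

Let $L=\ker(\deg)\subseteq\Z^{n+1}$, a lattice of rank $m$. The hyperplanes $\{p_j=c\}$, for $c\in\Z$, cut $L_\R$ into relatively open, bounded, convex cells. The lattice $L$ permutes the cells freely, with finitely many orbits. On a cell $\sigma$, the vectors $u_\sigma=\lceil p\rceil$ and $v_\sigma=\lceil -p\rceil$ are constant. Their degrees
\[
\theta_\sigma=\deg u_\sigma,\qquad\theta'_\sigma=\deg v_\sigma
\]
depend only on the orbit of $\sigma$. If $I$ is the set of coordinates that are not integers on $\sigma$, then
\[
\theta_\sigma+\theta'_\sigma=\sum_{j\in I}d_j,\qquad \dim\sigma=\#I-\rank\{d_j:j\in I\}.
\]
Writing $t=\lceil p\rceil-p$, we see that $\theta_\sigma\in\Theta_{\dim\sigma}$. Conversely, given $\theta$ and $t$ as in Definition~\ref{def:theta}, choose $u\in\Z^{n+1}$ of degree $\theta$ and take $p=u-t$. Therefore
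\begin{equation}\label{eq:thetacells}
\Theta_i=\{\theta_\sigma:\dim\sigma\le i\}.
\end{equation}

Orient the cells $L$-invariantly. Let $G$ be the complex of $A\times A$-graded free $S\otimes S$-modules with one generator $e_\sigma$ for each orbit of cells, given by
\[
G_i=\bigoplus_{\dim\sigma=i}S(-\theta_\sigma)\otimes S(-\theta'_\sigma),\qquad
\partial e_\sigma=\sum_{\pi\text{ a facet of }\sigma}\pm\,(x^{u_\sigma-u_\pi}\otimes x^{v_\sigma-v_\pi})\,e_\pi,
\]
with the signs of the cellular boundary. This is the complex of \cite{HHL}, which extends a construction of \cite{BPS}. Let $G^\vee=\Hom_{S\otimes S}(G,S\otimes S)$. We write $G_{a,*}$ and $G^\vee_{a,*}$ for the strands in which the first degree equals $a$. They are finite complexes of finitely generated free modules over the second factor $S$.

Part (a) of the next lemma is essentially known; see \cite{BCHSY,BE2,CH}. We include the argument because (b) is proved in the same way.

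\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item[(a)] $G_{a,*}$ is a resolution of $I_a(a)$.
\item[(b)] $G^\vee_{a,*}$ has cohomology only in degree $m$, where it is $J_a(a+w)$ for a monomial ideal $J_a$. If $\theta\in\Theta$, then $J_{-\theta}$ is the unit ideal at every point of $\hX$.
\end{enumerate}
In both parts, $x_j\otimes1$ acts on (co)homology as multiplication by $x_j$.
\end{lemma}

\begin{proof}
Fix $u\in\Z^{n+1}$ of degree $a$. For (a), a basis of $G_{a,*}$ is given by the elements $(x^{u-u_\sigma}\otimes x^{v-v_\sigma})e_\sigma$, where $v\in\Z^{n+1}$ and $\sigma$ is a cell of $L_\R$ with $u_\sigma\le u$ and $v_\sigma\le v$. Here fixing $u$ accounts for the action of $L$. For fixed $v$, these elements span the cellular chain complex of the polytope $\{p\in L_\R:-v\le p\le u\}$. Its homology is $k$, in degree $0$, if the polytope is nonempty, and it is zero otherwise. Substituting $p'=u-p$ shows that the polytope is nonempty exactly when $p'\le u+v$ for some $p'\in\Delta_a$, that is, when $x^{u+v}\in I_a$. We send the class of a point to $x^{u+v}$.

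For (b), the corresponding basis of $G^\vee_{a,*}$ is indexed by $v$ and the cells with $u+u_\sigma\ge0$ and $v+v_\sigma\ge0$. These are the cells in the bounded, open, convex set
\[
Q=\{p\in L_\R: -u-\one<p<v+\one\},\qquad \one=(1,\dots,1).
\]
They span the cochain complex of the pair $(\overline Q,\partial Q)$. Its cohomology is $k$, in degree $m$, if $Q\ne\varnothing$, and it is zero otherwise. We fix an orientation of $L_\R$ and send the orientation class to $x^{c}$, where $c=u+v+\one$. Substituting $p'=p+u+\one$, we find that the monomials obtained span the ideal
\[
J_a=\big(x^c: 0<p'<c+\one\text{ for some }p'\in\Delta_{a+w}\big).
\]
In both parts, multiplication by a variable from either factor is induced by an inclusion of convex sets. It therefore preserves the class of a point, or the orientation class, and this gives the asserted module structures.

Now let $\theta\in\Theta$, and write its image in $A_\R$ as $\sum t_jd_j$ with $0\le t_j<1$. Then $p'=\one-t$ lies in $\Delta_{w-\theta}$ and has entries in $(0,1]$. Let $\hat z\in\hX$. The $d_j$ with $x_j(\hat z)\neq0$ span $A_\R$. We may thus perturb $p'$ within $\Delta_{w-\theta}$, keeping it positive, so that $p'_j<1$ whenever $x_j(\hat z)=0$. Hence $J_{-\theta}$ contains a monomial that does not vanish at $\hat z$.
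\end{proof}

\section{Proof of Theorem \ref{thm:EG}}

We will prove a stronger statement, which allows $X$ to have flips. It involves two more definitions. For $\theta\in\Theta$, let $\cK_\theta$ be the complex of vector bundles on $X$ obtained from $(k\otimes_SG)_{\theta,*}$, where the tensor product is over the first factor. It has one summand $\cO(-\theta'_\sigma)$, in homological degree $\dim\sigma$, for each orbit of cells with $\theta_\sigma=\theta$. Let $\ell(\theta)=\min\{i:\theta\in\Theta_i\}$, so that $\ell(\theta_\sigma)\le\dim\sigma$.

\begin{defn}\label{def:kreg}
A coherent sheaf $\F$ is \defi{Koszul regular} if $H^q(X,\F(-\theta'_\sigma))=0$ for all cells $\sigma$ and all $q>\dim\sigma-\ell(\theta_\sigma)$.
\end{defn}

\begin{thm}\label{thm:technical}
Let $X$ be a Mori dream space and $\F\neq0$ a transverse coherent sheaf.
\begin{enumerate}
\item[(a)] The following are equivalent:
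\begin{enumerate}
\item[(1)] $H^q(X,\F\otimes\cP_\theta)=0$ for all $q>0$ and $\theta\in\Theta$.
\item[(2)] $H^q(X,\F\otimes\cP_a)=0$ for all $q>0$ and $a\in A$.
\item[(3)] Every Betti degree of $\tau\F$ lies in $\Theta$.
\end{enumerate}
\item[(b)] If these hold, then $\tau\F$ is finitely generated of projective dimension at most $m$, formula \eqref{eq:rows} holds, and
\[
\beta_{i,\theta}(\tau\F)=\dim\HH^{-i}(X,\F\otimes\cK_\theta).
\]
\item[(c)] If $\F$ is Koszul regular, then they hold, and the resolution of $\tau\F$ is Koszul linear.
\end{enumerate}
\end{thm}

Here is the idea. We tensor $G$ with $\F$ along the second factor and take derived global sections. The result is a free complex with generators in $\Theta$. When $\F$ is transverse, its homology is the cohomology of the sheaves $\F\otimes\cP_a$, which leads directly to the implications from (1) to (2) to (3). For the converse, and for \eqref{eq:rows}, we compute maps out of this complex using $G^\vee$.

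Let $\check C(-)$ denote the degree $0$ part of the \v Cech complex for the cover of $\hX$ given by monomial generators of $B$. This is an exact functor that computes $H^*(X,-)$. Define
\[
\Phi(\F)=\operatorname{Tot}\check C(G\otimes\F),
\]
where $G\otimes\F$ has terms $S(-\theta_\sigma)\otimes_k\F(-\theta'_\sigma)$. We index $\Phi(\F)$ homologically. It is a bounded complex of graded free $S$-modules, in general of infinite rank. For toric $X$ it is a form of the Fourier--Mukai transform in \cite{CH,HHL}, closely related to the Bondal--Thomsen monads of \cite[\S7]{BBB}.

\begin{lemma}\label{lem:phi}
Let $\F$ be any coherent sheaf.
\begin{enumerate}
\item[(a)] $\Phi(\F)$ is homotopy equivalent to a finite minimal complex $P$ of finitely generated free modules, with generators in degrees belonging to $\Theta$. The multiplicity of $S(-\theta)$ in $P_i$ is $\dim\HH^{-i}(X,\F\otimes\cK_\theta)$. It is nonzero only if $H^{\dim\sigma-i}(X,\F(-\theta'_\sigma))\ne0$ for some cell with $\theta_\sigma=\theta$. In particular, $P_i=0$ for $i>m$.
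\item[(b)] If $\F$ is transverse or $a$ is nef, then $H_i(P)_a=H^{-i}(X,\F\otimes\cP_a)$.
\item[(c)] The module $H_0(P)$ represents $\F$, and $H_i(P)$ is $B$-torsion for $i\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The grading of $S$ is positive, and the generators of $\Phi(\F)$ lie in the finite set of degrees $\Theta$. So $\Phi(\F)$ is the direct sum of a contractible complex and a minimal complex $P$. The generators of $P$ are counted by the homology of $k\otimes_S\Phi(\F)$, whose degree $\theta$ strand is $\operatorname{Tot}\check C(\F\otimes\cK_\theta)$. The hypercohomology spectral sequence now gives (a).

By construction, $H_i(P)_a=\HH^{-i}(X,G_{a,*}\otimes\F)$. By Lemma~\ref{lem:cells}(a), the homology sheaves of $G_{a,*}\otimes\F$ come from the modules $\Tor^S_*(I_a,M)(a)$, where $M$ represents $\F$. The higher ones vanish if $\F$ is transverse, and also if $a$ is nef, by Lemma~\ref{lem:invertible}(a). This proves (b).

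The maps $G_{a,*}\to S(a)$ induce an $S$-linear map $H_0(P)\to\Gamma_*\F$, which is bijective in nef degrees by (b). For $i\neq0$, part (b) shows that $H_i(P)$ vanishes in sufficiently positive degrees. This proves (c).
\end{proof}

The next lemma is a concrete counterpart of the adjunction between the derived category of a toric variety and the Cox category of \cite{BBB}. We prove it directly.

\begin{lemma}\label{lem:duality}
Let $C$ be a bounded complex of finitely generated free $S$-modules whose generators have degrees in $\Theta$, and let $C^\vee=\Hom_S(C,S)$. For every coherent sheaf $\F$,
\[
\Ext^i_S(\Phi(\F),C)_0\cong\HH^{m-i}\big(X,\F\otimes C^\vee(-w)\big)^*.
\]
In particular, these groups vanish if the homology of $C$ is $B$-torsion.
\end{lemma}

\begin{proof}
Put $D=(G^\vee\otimes_SC)_{0,*}$, with the tensor product taken over the first factor. It is a bounded complex of finitely generated free modules over the second factor. Its terms are $C_{\theta_\sigma}\otimes_kS(\theta'_\sigma)$, where the subscript denotes internal degree. For any vector space $V$, we have
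\[
\Hom_S(S(-\theta_\sigma)\otimes_kV,C)_0=(V\otimes_k C_{\theta_\sigma}^*)^*.
\]
It follows that $\Hom_S(\Phi(\F),C)_0$ is the $k$-dual of $\operatorname{Tot}\check C(\F\otimes D^\vee)$.

The top term of $G^\vee$ is in degree $m$. So Lemma~\ref{lem:cells}(b) provides a chain map $G^\vee\to\bigoplus_aS(a+w)[-m]$, and hence a chain map $D\to C(w)[-m]$. When $C=S(-\theta)$, this is the map
\[
G^\vee_{-\theta,*}\longrightarrow J_{-\theta}(w-\theta)[-m]\subseteq S(w-\theta)[-m],
\]
which is a quasi-isomorphism at every point of $\hX$. By induction on the number of summands, the same holds for all $C$. Both sides are bounded free complexes, so the map remains a quasi-isomorphism on $\hX$ after we dualize and tensor with $\F$. This gives the formula.

If the homology of $C$ is $B$-torsion, then $C$ is split exact at every point of $\hX$, so $\F\otimes C^\vee$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
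Let $P$ be as in Lemma~\ref{lem:phi}. Since $\F$ is transverse, we have $H_i(P)=0$ for $i>0$ and $H_0(P)=\tau\F$.

Assume (1), and let $i$ be the least index with $P_i\neq0$. By minimality, $H_i(P)$ is nonzero in the degree of any generator of $P_i$, and that degree lies in $\Theta$. By Lemma~\ref{lem:phi}(b) and (1), we must have $i\ge0$. Thus $P$ has no homology in negative degrees, which is (2). It also follows that $P$ is the minimal free resolution of $\tau\F$, which gives (3). Clearly (2) implies (1).

Assume (3). There is a distinguished triangle
\[
\tau\F\longrightarrow P\overset{\gamma}{\longrightarrow}C,
\]
where $H_i(C)=0$ for $i\ge0$ and $H_i(\gamma)$ is an isomorphism for $i<0$. By (3), we may take $C$ to be a finite free complex with generators in $\Theta$. Its homology is $B$-torsion by Lemma~\ref{lem:phi}(c). Lemma~\ref{lem:duality} now shows that $\gamma=0$ in the derived category. So $H_i(P)=0$ for $i<0$, and (2) holds. This proves (a).

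For (b), we have seen that $P$ is the minimal free resolution of $\tau\F$. Everything except \eqref{eq:rows} thus follows from Lemma~\ref{lem:phi}(a). Let $c$ be the left side of \eqref{eq:rows}. By Lemma~\ref{lem:duality},
\[
\Ext^i_S(P,S(-\theta))_0\cong H^{m-i}(X,\F(\theta-w))^*\qquad\text{for }\theta\in\Theta.
\]
So we must show that $c$ is the largest value of $\omega(\theta)-i$ for which this group is nonzero. We use the standard extremal argument; compare \cite{EG,Sym}. If the group is nonzero, then $P_i$ has a generator of some degree $\eta$ with $S_{\eta-\theta}\ne0$. Hence $\omega(\theta)-i\le\omega(\eta)-i\le c$.

Conversely, choose a summand $S(-\theta)$ of some $P_i$ with $\omega(\theta)-i=c$ and with $i$ as large as possible. Let $\varphi\colon P_i\to S(-\theta)$ be the projection. If $\varphi\circ\partial\neq0$, then by minimality $P_{i+1}$ has a generator of degree $\eta$ with $\omega(\eta)\ge\omega(\theta)+1$. This contradicts the choice of $c$ and $i$. So $\varphi$ is a cocycle. It is not a coboundary, because it is surjective and $P$ is minimal. This proves (b).

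For (c), suppose $S(-\theta)$ is a summand of $P_i$. By Lemma~\ref{lem:phi}(a) and Koszul regularity, some cell with $\theta_\sigma=\theta$ satisfies $\dim\sigma-i\le\dim\sigma-\ell(\theta)$. Therefore
\begin{equation}\label{eq:klinear}
i\ge\ell(\theta)\ge0.
\end{equation}
Thus $P$ is concentrated in nonnegative degrees, so it resolves $\tau\F$, and it is Koszul linear.
\end{proof}

If $X$ has no flips, then every sheaf is transverse and $\cP_a=\cO(\rho(a))$ for effective $a$. So Theorem~\ref{thm:EG} is a special case of Theorem~\ref{thm:technical}. We turn to the corollaries.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
The first claim is Theorem~\ref{thm:technical}(c). Definition~\ref{def:kreg} involves only $q>0$ and finitely many twists, so $\F(d)$ is Koszul regular for sufficiently positive $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equations}]
Take $\F=\mathcal I(d)$. The proof of \eqref{eq:klinear} does not use transversality. So $P_{-1}=0$, and $P_0$ is generated in degrees belonging to $\Theta_0$. The composite $P_0\to H_0(P)\to\Gamma_*\F$ is surjective in nef degrees, and hence surjective on sheaves.
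\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to produce the obstruction. We will prove the following more precise statement.

\begin{thm}\label{thm:obstruction}
Let $\lambda$ be a rational linear form that is nonnegative on $\Nef$ and cuts out a facet of it. Suppose $I_-=\{j:\lambda(d_j)<0\}$ is nonempty, and let $c>0$. There is a coherent sheaf $\F$, supported at one point of $X$, with the following property. If a finitely generated, graded $S$-module $M$ represents $\F$, and if
\[
\#I_-\ge2\qquad\text{or}\qquad H^0_B(M)=0,
\]
then $M$ has Betti degrees $b$ and $b'$ with $\lambda(b)-\lambda(b')>c$.
\end{thm}

The idea is as follows. Suppose the values of $\lambda$ on the Betti degrees of $M$ lie in a short interval. After inverting a suitable monomial, $M$ agrees with the sections of $\F$ above the interval. Below the interval, it has no element killed by powers of all the variables indexed by $I_-$. These are the weight bounds behind grade restriction windows \cite{HL}; see also \cite[\S4]{BE}. We will choose $\F$ so that relations among its sections force such a torsion element above the interval. The element then survives multiplication down to degrees below the interval.

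\begin{proof}
The hypotheses force $r\ge2$. Let $I_+=\{j:\lambda(d_j)>0\}$, which is nonempty. Let $\mathfrak p_+$ and $\mathfrak p_-$ be the ideals of $S$ generated by the variables indexed by $I_+$ and $I_-$.

\emph{Step 1: coordinates near a contracted curve.}
A class in the relative interior of the facet is semiample and not ample, so it contracts a curve. Intersection with this curve is a positive multiple of $\lambda$. The curve thus lies in $D_j$ for every $j\in I_-$. Fix a point $z$ on it.

By \eqref{eq:star}, there are monomials $f_1,\dots,f_{r-1}$, nonvanishing at $z$, whose degrees lie in the relative interior of the facet and span $\ker\lambda$. Put $f=f_1\cdots f_{r-1}$. Also choose a monomial $y$, nonvanishing at $z$, of ample degree $h$. The degrees of the $f_i$ generate a subgroup of finite index in $\{a\in A:\lambda(a)=0\}$. So there is an integer $e\ge1$ and, for each $j\in I_-$, an element
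\[
\xi_j=x_j^{e_j}\cdot(\text{a Laurent monomial in }f_1,\dots,f_{r-1})\in S[f^{-1}],\qquad e_j\ge1,
\]
of degree $-eh$. Set $\zeta_j=\xi_jy^e\in S[f^{-1}]_0$. These elements satisfy
\begin{equation}\label{eq:swap}
\xi_j\zeta_i=\xi_i\zeta_j\qquad\text{for }i,j\in I_-.
\end{equation}
Let $O=\cO_{X,z}$ be the local ring of the variety $X$ at $z$. The image of $\zeta_j$ in $O$ is a nonzero nonunit with divisor $e_jD_j$. Since $O$ is normal and the $D_j$ are distinct, $\zeta_i$ is a nonzerodivisor on $O/(\zeta_j^t)$ for all $i\ne j$ and $t\ge1$.

\emph{Step 2: the sheaf.}
Let $E$ be the injective hull of the residue field of $O$. Choose $s\ge1$ with $(s-1)\lambda(h)\ge c$, and fix $j_0\in I_-$. Since $E$ is divisible, there is $\phi\in E$ with $\zeta_{j_0}^s\phi\ne0$. Choose $t$ such that $\zeta_j^t\phi=0$ for all $j\in I_-$.

If $\#I_-\ge2$, choose for each $j\in I_-$ an index $i(j)\in I_-\setminus\{j\}$. By Step 1 and the injectivity of $E$, multiplication by $\zeta_{i(j)}^t$ is surjective on $\Hom_O(O/(\zeta_j^t),E)$. So there are elements $\psi_j\in E$ with
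\begin{equation}\label{eq:psi}
\phi=\zeta_{i(j)}^t\psi_j,\qquad\zeta_j^t\psi_j=0.
\end{equation}
Let $E'\subseteq E$ be any submodule of finite length containing $\phi$ and, if they are defined, the $\psi_j$. With $R'=R[(fy)^{-1}]$, put $\widehat E=R'\otimes_{R'_0}E'$. This module is supported on the fiber of $\hX\to X$ over $z$. It defines a coherent sheaf $\F$ with $\Gamma_*\F=\widehat E$. For each integer $l$, we have $\widehat E_{lh}=y^l\otimes E'\cong E'$.

\emph{Step 3: local cohomology.}
Let $M$ represent $\F$, and let $\alpha$ and $\beta$ be the least and greatest values of $\lambda$ on its Betti degrees. The local cohomology $H^*_{\mathfrak p_+}(S)$ lives in degrees where $\lambda<0$, and $H^*_{\mathfrak p_-}(S)$ lives in degrees where $\lambda>0$. Put $M'=M[f^{-1}]$. Using the minimal free resolution of $M$ and the fact that $\lambda(\deg f)=0$, we obtain
\begin{equation}\label{eq:lc}
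H^*_{\mathfrak p_+}(M')_a=0\ \text{ if }\lambda(a)\ge\beta,\qquad
H^*_{\mathfrak p_-}(M')_a=0\ \text{ if }\lambda(a)\le\alpha.
\end{equation}

Let $U=\{f\neq0\}\setminus V(\mathfrak p_+)\subseteq\bA^{n+1}$. For $j\in I_+$, the monomial $f^Nx_j$ has ample degree when $N\gg0$, so $U$ is disjoint from $V(B)$. Since $y\in\mathfrak p_+$, the set $U$ contains the support of $\F$. The module of sections of $M$ over $U$ is therefore $\widehat E$. By the first half of \eqref{eq:lc}, the natural map $M'\to\widehat E$ is bijective in degrees with $\lambda\ge\beta$. Taking $l=\lceil\beta/\lambda(h)\rceil$, we get an $S[f^{-1}]_0$-linear isomorphism
\[
M'_{lh}\cong E'.
\]
From now on we view $\phi$ and the $\psi_j$ as elements of $M'_{lh}$.

\emph{Step 4: the torsion element.}
We claim that $\xi_j^t\phi=0$ in $M'$ for all $j\in I_-$. If $\#I_-\ge2$, then \eqref{eq:swap} and \eqref{eq:psi} give
\[
\xi_j^t\phi=\xi_j^t\zeta_{i(j)}^t\psi_j=\xi_{i(j)}^t\zeta_j^t\psi_j=0.
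\]
If $H^0_B(M)=0$, then $M'\to\widehat E$ is injective, so $y$ is a nonzerodivisor on $M'$. The claim then follows from $y^{et}\xi_j^t\phi=\zeta_j^t\phi=0$.

Each $\xi_j$ is a power of $x_j$ times a unit, so $\phi\in H^0_{\mathfrak p_-}(M')$. Hence $\xi_{j_0}^s\phi$ is an element of $H^0_{\mathfrak p_-}(M')$ of degree $(l-es)h$. It is nonzero, because $y^{es}\xi_{j_0}^s\phi=\zeta_{j_0}^s\phi\ne0$. The second half of \eqref{eq:lc} gives $(l-es)\lambda(h)>\alpha$. Since $l\lambda(h)<\beta+\lambda(h)$, we conclude that
\[
\beta-\alpha>(es-1)\lambda(h)\ge c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $X$ has no flips. For sufficiently positive $d$, the module $\tau(\F(d))(-d)$ represents $\F$. By Corollary~\ref{cor:linear}, it is finitely generated with Betti degrees in $d+\Theta$. So $W=\Theta$ works. If $\Nef=\Eff$, this module is a submodule of $\Gamma_*\F$, and so it has no $B$-torsion.

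Conversely, suppose $\Nef\neq\Mov$. Then the form $\lambda$ defining some facet of $\Nef$ is negative on a movable class. Since $\Mov=\bigcap_j\cone(d_i:i\ne j)$, we have $\#I_-\ge2$. Given a finite set $W$, apply Theorem~\ref{thm:obstruction} with $c$ larger than the diameter of $\lambda(W)$. No module representing the resulting sheaf has its Betti degrees in a translate of $W$. This proves (a).

If $\Nef\ne\Eff$, then some facet has $I_-\neq\varnothing$. The same argument, applied to modules with $H^0_B(M)=0$, proves (b).
\end{proof}

\begin{remark}
If $X$ is smooth, then $E$ is an increasing union of modules $O/(u_1^N,\dots,u_{\dim X}^N)$, where the $u_i$ are local coordinates. So the sheaves in Theorem~\ref{thm:obstruction} may be taken to be structure sheaves of zero-dimensional local complete intersections.
\end{remark}

\begin{remark}
Homology of the kind found in \cite{CH} occurs on every $X$ with a flip. Let $\F$ be the sheaf of Theorem~\ref{thm:obstruction}, with $\#I_-\ge2$ and with $c$ larger than the diameter of $\lambda(\Theta)$. For every $d\in A$, the complex $\Phi(\F(d))$ has homology in a nonzero homological degree. Otherwise, by Lemma~\ref{lem:phi}, its zeroth homology would represent $\F(d)$ and have Betti degrees in $\Theta$.
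\end{remark}

\section{Applications to toric varieties}

In this section, $X$ is a simplicial projective toric variety. The words ``sufficiently positive'' can then be made effective in terms of any one free resolution.

\begin{prop}\label{prop:effective}
Let $M$ be a finitely generated, graded $S$-module representing $\F\neq0$. Suppose $d-b$ is nef for every Betti degree $b$ of $M$. Then $\F(d)$ is Koszul regular. If $X$ has no flips, or if $\F$ is locally free along the flipping locus, then $\tau(\F(d))$ has a Koszul linear resolution of length at most $\dim X$.
\end{prop}

\begin{proof}
Let $p$ be a rational point of a cell $\sigma$, and let $D$ be a torus-invariant divisor of class $d-b$. The $\Q$-divisor $D+\sum p_jD_j$ is nef, and its round-down has class $d-b-\theta'_\sigma$. The round-down of a nef torus-invariant $\Q$-divisor has no higher cohomology \cite[Theorem 9.3.5]{CLS}. Applying this to each summand in the minimal free resolution of $M$ gives $H^{>0}(X,\F(d-\theta'_\sigma))=0$ for all $\sigma$. Now use Theorem~\ref{thm:technical}.
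\end{proof}

For a nef line bundle on a smooth toric variety, the existence of such a resolution is Cranton Heller's theorem \cite{CH}. Proposition~\ref{prop:effective} covers high twists of all vector bundles, and of all coherent sheaves when there are no flips.

\begin{example}\label{ex:weighted}
Let $X$ be a well-formed weighted projective space, and let $w^i$ be the sum of its $i$ largest weights. Then $\rho(a)=a$, and $\Theta_i=\{0,\dots,w^{i+1}-1\}$ for $0\le i\le n$. If a module is Koszul $0$-regular in the sense of \cite{BE}, then its sheaf $\F$ satisfies $H^q(\F(a))=0$ for $q>0$ and $a\ge-w^q$.

Such an $\F$ is Koszul regular in our sense. To see this, take a cell $\sigma$ of dimension $i$ and put $\ell=\ell(\theta_\sigma)$. Then $\theta_\sigma+\theta'_\sigma\le w^{i+1}$ and $\theta_\sigma\ge w^\ell$. So, for $i-\ell<q\le n$,
\[
\theta'_\sigma\le w^{i+1}-w^\ell\le w^{i+1-\ell}\le w^q.
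\]
Corollary~\ref{cor:linear} thus recovers the upper bound in \cite[Corollary 1.8]{BE}.
\end{example}

\begin{example}\label{ex:flop}
Let $S=k[x_0,\dots,x_4]$, with
\[
d_0=d_1=(1,0),\qquad d_2=d_3=(-1,1),\qquad d_4=(0,1),
\]
and let $X$ be the toric variety with irrelevant locus $V(x_0,x_1)\cup V(x_2,x_3,x_4)$. It is a smooth threefold, a $\PP^2$-bundle over $\PP^1$. Its nef cone is the first quadrant, its movable cone is $\cone((1,0),(-1,1))$, and the curve $V(x_2,x_3)$ flops. Let $Z_t\subseteq X$ be the subscheme defined by $(x_1,x_2^{2t},x_3^{2t})$, which is supported at one point.

We run the proof of Theorem~\ref{thm:obstruction} with $\lambda$ equal to the first coordinate. Take $f=x_4$, $y=x_0x_4$, and $\xi_j=x_j/x_4^2$ for $j=2,3$, so that $e=\lambda(h)=1$. In $E'=\cO_{Z_t}$, take
\[
\phi=\zeta_2^t\zeta_3^t,\qquad\psi_2=\zeta_2^t,\qquad\psi_3=\zeta_3^t,\qquad s=t-1.
\]
Here $l=\beta$, so Step 4 gives $\beta-(t-1)>\alpha$. Thus every finitely generated module representing $\cO_{Z_t}$, or any twist of it, has two Betti degrees whose first coordinates differ by at least $t$. By contrast, Proposition~\ref{prop:effective} shows that high twists of every vector bundle on this threefold are represented by modules with Betti degrees in $\Theta$.
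\end{example}

\begin{thebibliography}{BCHSY}

\bibitem[And]{And} R.~Anderson, \emph{A resolution of the diagonal for toric Deligne--Mumford stacks}, arXiv:2303.17497.

\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface, \emph{Cox rings}, Cambridge Studies in Advanced Mathematics 144, Cambridge University Press, 2015.

\bibitem[BBB+]{BBB} M.~R.~Ballard, C.~Berkesch, M.~K.~Brown, L.~Cranton Heller, D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon, and J.~Huang, \emph{King's conjecture and the Cox category}, arXiv:2501.00130.

\bibitem[BPS]{BPS} D.~Bayer, S.~Popescu, and B.~Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. 534 (2001), 169--186.

\bibitem[Ben]{Ben} D.~J.~Benson, \emph{Dickson invariants, regularity and computation in group cohomology}, Illinois J. Math. 48 (2004), 171--197.

\bibitem[BCHSY]{BCHSY} C.~Berkesch, L.~Cranton Heller, G.~G.~Smith, and J.~Yang, \emph{Cellular free resolutions for normalizations of toric ideals}, preprint, 2025.

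\bibitem[BES]{BES} C.~Berkesch, D.~Erman, and G.~G.~Smith, \emph{Virtual resolutions for a product of projective spaces}, Algebr. Geom. 7 (2020), 460--481.

\bibitem[BE1]{BE} M.~K.~Brown and D.~Erman, \emph{Positivity and nonstandard graded Betti numbers}, Bull. Lond. Math. Soc. 56 (2024), 111--123.

\bibitem[BE2]{BE2} M.~K.~Brown and D.~Erman, \emph{A short proof of the Hanlon--Hicks--Lazarev theorem}, Forum Math. Sigma 12 (2024).

\bibitem[BCHS]{BCHS} J.~Bruce, L.~Cranton Heller, and M.~Sayrafi, \emph{Characterizing multigraded regularity and virtual resolutions on products of projective spaces}, Adv. Math. (2026), arXiv:2110.10705.

\bibitem[CLS]{CLS} D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[CH]{CH} L.~Cranton Heller, \emph{Explicit constructions of short virtual resolutions of truncations}, arXiv:2501.06960.

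\bibitem[EES]{EES} D.~Eisenbud, D.~Erman, and F.-O.~Schreyer, \emph{Tate resolutions for products of projective spaces}, Acta Math. Vietnam. 40 (2015), 5--36.

\bibitem[EG]{EG} D.~Eisenbud and S.~Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra 88 (1984), 89--133.

\bibitem[FH]{FH} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, Eur. J. Math. 9 (2023).

\bibitem[FaS]{FS} D.~Favero and M.~Sapronov, \emph{Line bundle resolutions via the coherent-constructible correspondence}, arXiv:2411.17873.

\bibitem[FuS]{FSa} O.~Fujino and H.~Sato, \emph{Smooth projective toric varieties whose nontrivial nef line bundles are big}, Proc. Japan Acad. Ser. A Math. Sci. 85 (2009), 89--94.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem[HHL]{HHL} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi 12 (2024), e24.

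\bibitem[HK]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MS]{MS} D.~Maclagan and G.~G.~Smith, \emph{Multigraded Castelnuovo--Mumford regularity}, J. Reine Angew. Math. 571 (2004), 179--212.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem[Sym]{Sym} P.~Symonds, \emph{On the Castelnuovo--Mumford regularity of rings of polynomial invariants}, Ann. of Math. 174 (2011), 499--517.

\end{thebibliography}

\end{document}
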